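\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ps}{\mathscr{P}}
\newcommand{\rd}{\mathrm d}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition}{Definition}
\begin{document}

\title[Compatibility without differentiability]{Compatibility of conformal and projective structures without differentiability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Light cones and free fall make sense in a space-time whose metric is only continuous. The Matveev--Trautman criterion for a conformal and a projective structure to come from one metric is extended here to continuous conformal structures and locally integrable connections, in every dimension \(n\geqslant2\) and every signature. For connections of class \(L^p\), \(p>1\), the weak differentiability of the metric turns out to follow from compatibility. For continuous connections in Riemannian or Lorentzian signature, compatibility means exactly that the extremal curves of the metric are paths of the connection. Weyl's uniqueness theorem is proved, with no connection at all, for continuous Riemannian and H\"older continuous Lorentzian metrics.
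\end{abstract}

\maketitle

\section{Introduction and earlier work on the problem}

Weyl \cite{Weyl} proved that a metric is determined, up to a constant factor, by its conformal structure \(\Cs\) and by the projective structure \(\Ps\) formed by its unparametrised geodesics. Ehlers, Pirani and Schild \cite{EPS} proposed to take these two structures, which describe light and free fall, as the primitive notions of general relativity. One then has to decide when a given pair \((\Cs,\Ps)\) comes from a metric. Matveev and Trautman \cite{MT} settled this for smooth structures: the pair is locally compatible exactly when two explicit tensors vanish. Later, Matveev and Scholz \cite{MS} showed that the weaker light cone condition of \cite{EPS} characterises Weyl geometries. Schwartz, Read and Vigneron \cite{SRV} have studied Weyl's theorem in Galilei and Carroll geometry.

All these results presuppose differentiable structures. The conditions of \cite{MT} contain two derivatives of the metric and one of the connection, so they do not apply to thin shells of matter or to impulsive waves, where the connection jumps. The notions of a light cone and of a longest curve, on the other hand, involve no derivatives of the metric, and there is by now a developed theory of continuous space-times \cite{CG,Saemann,SS}. In that theory one usually deduces the regularity of extremal curves from that of the metric \cite{LY,Graf,LLS}. The problem of compatibility requires an argument in the opposite direction. An early result of this kind is Pogorelov's version of Beltrami's theorem \cite{Pogorelov}, which concerns continuous Riemannian metrics with straight shortest curves.

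In this paper the assumptions of differentiability are removed. Theorem~\ref{t:crit} is a criterion for a continuous \(\Cs\) and a locally integrable \(\Ps\); the metric is again found by one integration. If \(\Ps\) is of class \(L^p\), with \(p\) greater than the dimension, the criterion reduces to a regularity condition on \(\Cs\) and the two conditions of \cite{MT}. This range of \(p\) cannot be enlarged. Theorem~\ref{t:curves} shows that, for a continuous \(\Ps\), the criterion answers a question posed in terms of curves and their lengths alone. Theorem~\ref{t:weyl} gives uniqueness of the metric even when its extremal curves satisfy no differential equation.

\section{Definitions and the criterion}

Throughout, \(M\) is a connected smooth manifold of dimension \(n\geqslant2\). All function spaces are understood locally, and \(\partial_k=\partial/\partial x^k\) is taken in the sense of distributions.

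A \emph{metric} is a continuous field of nondegenerate symmetric bilinear forms, of any signature. A \emph{conformal structure} \(\Cs=[g]\) consists of the metrics \(e^{2\varphi}g\) with \(\varphi\) continuous. A \emph{projective structure} \(\Ps=[\varGamma]\) is a class of symmetric connections with locally integrable coefficients, modulo the changes \(\varGamma^i_{jk}\mapsto\varGamma^i_{jk}+\delta^i_j\psi_k+\delta^i_k\psi_j\). In a chart it has a unique trace-free representative, the Thomas symbol \cite{Thomas}
\[
\varPi^i_{jk}=\varPi^i_{jk}(\varGamma)=\varGamma^i_{jk}-\frac1{n+1}\bigl(\delta^i_j\varGamma^l_{lk}+\delta^i_k\varGamma^l_{lj}\bigr).
\]
We call \(\Ps\) continuous, of class \(L^p\), and so on, if \(\varPi\) is. As in \cite{MT}, the Levi-Civita connection of \(g\), when it exists, is denoted by \(\digamma(g)\).

Let \(F(x,v)=|g_{ij}(x)v^iv^j|^{1/2}\), and let \(F_i,F_{ij},\dots\) be its derivatives with respect to \(v\). They are continuous on the set of non-null vectors. For smooth structures, the non-null geodesics of \(\varGamma\) satisfy the Euler--Lagrange equations of the length \(\int F\) exactly when
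\begin{equation}\label{e:EL}
v^j\partial_jF_i-\partial_iF=F_{ij}\varPi^j_{kl}v^kv^l .
\end{equation}
In Finsler geometry this is Rapcs\'ak's equation \cite{Rapcsak}. Since \(F_{ij}v^j=0\), any connection in \(\Ps\) may replace \(\varPi\). The equation is linear in \(F\) and makes sense for every continuous metric. It is independent of the chart, as one sees by approximating \(F\) with smooth homogeneous functions.

\begin{definition}
A metric \(g\) is \emph{compatible} with \(\Ps\) if \eqref{e:EL} holds, in the sense of distributions, on the set of non-null vectors. The structures \(\Cs\) and \(\Ps\) are \emph{compatible} if some \(g\in\Cs\) is compatible with \(\Ps\).
\end{definition}

It will be seen that for smooth \(\Ps\) this agrees with the definition in \cite{MT}. Put
\[
\sigma^{ij}=|\det g|^{1/(n+1)}g^{ij},\qquad
\nabla_k\sigma^{ij}=\partial_k\sigma^{ij}+\varPi^i_{kl}\sigma^{lj}+\varPi^j_{kl}\sigma^{il},
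\]
so that \(g^{ij}=|\det\sigma|\,\sigma^{ij}\). For \(B^{ij}_k\) symmetric in \(i,j\), let \(B^\circ\) be its trace-free part, \(B^{ij}_k-(\delta^i_kB^{lj}_l+\delta^j_kB^{li}_l)/(n+1)\). We shall use the linear equation
\begin{equation}\label{e:lin}
(\nabla\sigma)^\circ=0,
\end{equation}
which in the smooth theory goes back to R.~Liouville and Sinjukov; see \cite{EM}. Three remarks about it are needed.

First, if \(g\in W^{1,1}\) and \(\varPi=\varPi(\digamma(g))\), then \eqref{e:lin} holds. Indeed, \(\digamma^i_{jk}=\varPi^i_{jk}+\delta^i_j\psi_k+\delta^i_k\psi_j\) with \(2(n+1)\psi_k=\partial_k\log|\det g|\), and the parallelism of \(g\) gives \(\nabla_k\sigma^{ij}=-(\delta^i_k\sigma^{jl}+\delta^j_k\sigma^{il})\psi_l\).

Second, \eqref{e:lin} determines \(\varPi\). Suppose that \(D^i_{jk}\) is symmetric and trace-free and that \(D^i_{kl}\sigma^{lj}+D^j_{kl}\sigma^{il}=\delta^i_k\mu^j+\delta^j_k\mu^i\). Lowering the indices with \(\sigma^{-1}\) and permuting them, as in the derivation of the Christoffel symbols, one finds \(D^i_{jk}=(\sigma^{-1})_{jk}\mu^i\). The trace gives \(\mu=0\), so \(D=0\). Therefore \eqref{e:lin} implies
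\begin{equation}\label{e:R}
\varPi=R(\sigma)\,(\partial\sigma)^\circ,
\end{equation}
where \(R(\sigma)\) is a linear map that depends smoothly on the value of \(\sigma\).

Third, on an open subset of a chart, \eqref{e:lin} is equivalent to
\begin{equation}\label{e:vxi}
v^k\xi_i\xi_j\nabla_k\sigma^{ij}=0\quad\mbox{for constant \(v,\xi\) with \(\xi(v)=0\)},
\end{equation}
and it is enough to know \eqref{e:vxi} on a nonempty open part of the quadric \(\xi(v)=0\). For the left side, applied to a test function, is a polynomial in \((v,\xi)\). If it vanishes on an open part of this irreducible quadric, it is the product of \(\xi(v)\) and a linear function of \(\xi\).

We also use the following chain rule, proved by mollification. If a continuous map \(h\) has a locally integrable derivative in one constant direction, then so has every smooth function of \(h\), and the usual formula holds.

\begin{lemma}\label{l:equiv}
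In a chart, the following conditions are equivalent.
\begin{enumerate}
\item[(i)] The metric \(g\) is compatible with \(\Ps\).
\item[(ii)] Near each point, \eqref{e:EL} holds for \(v\) in some nonempty open set of non-null vectors.
\item[(iii)] Equation \eqref{e:lin} holds.
\item[(iv)] Locally, \(g\) is a uniform limit of smooth metrics \(g_m\) with \(\varPi(\digamma(g_m))\to\varPi\) in \(L^1\).
\end{enumerate}
For \(g\in W^{1,1}\) they are equivalent to \(\digamma(g)\in\Ps\).
\end{lemma}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). Applied to a test function of \(x\), both sides of \eqref{e:EL} are smooth in \(v\). We may therefore differentiate with respect to \(v^k\) and then fix \(v\). The part of the result that is symmetric in \(i,k\) is
\begin{equation}\label{e:hess}
v^j\partial_jF_{ik}=F_{ijk}\varPi^j_{lm}v^lv^m+\bigl(F_{ij}\varPi^j_{kl}+F_{kj}\varPi^j_{il}\bigr)v^l .
\end{equation}
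Make a linear change of coordinates so that \(v\) is the last basis vector. Let \(a,b<n\), and let \(\pm\) be the sign of \(g_{nn}\). The matrix
\[
h_{ab}=F_{ab}=\pm F^{-1}\bigl(g_{ab}-g_{an}g_{bn}/g_{nn}\bigr)
\]
has the inverse \(\pm Fg^{ab}\), and \(|\det h|=F^{-n-1}|\det g|\). Hence
\[
\sigma^{ab}=\pm|\det h|^{1/(n+1)}(h^{-1})^{ab}.
\]
By \eqref{e:hess} and the chain rule, \(\partial_n\sigma^{ab}\) is locally integrable and equals a universal algebraic expression in the values of \(g\) and \(\varPi\). Any such values are taken, at a point, by a smooth metric and its own Thomas symbol, and these satisfy both \eqref{e:EL} and \eqref{e:lin}. So the expression is \(-\varPi^a_{nl}\sigma^{lb}-\varPi^b_{nl}\sigma^{al}\). This proves \eqref{e:vxi} for the given \(v\), and (iii) follows from the third remark.

Assume (iii). Then \((\partial\sigma)^\circ\) is locally integrable. Let \(\sigma_m\) be mollifications of \(\sigma\), and \(g_m\) the corresponding metrics. We have \(\sigma_m\to\sigma\) uniformly and \((\partial\sigma_m)^\circ\to(\partial\sigma)^\circ\) in \(L^1\), so \eqref{e:R} gives (iv). Finally, (iv) implies (i) by passing to the limit in \eqref{e:EL}. The last assertion follows from the first two remarks.
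\end{proof}

\begin{lemma}\label{l:reg}
Let \(g\) be compatible with \(\Ps\). If \(\Ps\) is of class \(L^p\), \(1<p<\infty\), then \(g\in W^{1,p}\). If \(\Ps\) is of class \(C^{k,\alpha}\), \(k\geqslant0\), \(0<\alpha<1\), then \(g\in C^{k+1,\alpha}\).
\end{lemma}

\begin{proof}
Write \(\partial_k\sigma^{ij}=\delta^i_k\mu^j+\delta^j_k\mu^i+f^{ij}_k\), where \(f=(\partial\sigma)^\circ\) and the \(\mu^j\) are distributions. By \eqref{e:lin}, \(f\) is a bilinear expression in \(\varPi\) and \(\sigma\). Contract the identity \(\partial_l\partial_k\sigma^{ij}=\partial_k\partial_l\sigma^{ij}\) over \(i,k\), and then apply \(\partial_j\). This gives
\[
n\,\partial_l\mu^j-\delta^j_l\partial_k\mu^k=\partial_kf^{kj}_l,\qquad
(n-1)\,\partial_l\partial_k\mu^k=\partial_j\partial_kf^{kj}_l .
\]
Thus the Euclidean Laplacian of \(\mu^j\) is a combination, with constant coefficients, of second derivatives of \(f\). By the Calder\'on--Zygmund estimates and the smoothness of harmonic distributions, \(f\in L^p\) implies \(\mu\in L^p\), whence \(\sigma\in W^{1,p}\). In the second case this holds for all finite \(p\), so \(\sigma\in C^{0,\alpha}\). If \(\sigma\in C^{m,\alpha}\) with \(m\leqslant k\), then \(f\in C^{m,\alpha}\). Schauder's estimates give \(\mu\in C^{m,\alpha}\), and so \(\sigma\in C^{m+1,\alpha}\).
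\end{proof}

Now let \(g\) be any metric in \(\Cs\). For constant \(v,\xi\) with \(\xi(v)=0\), define the distribution
\begin{equation}\label{e:Theta}
\varTheta(v,\xi)=(n+1)\left(\tfrac12\,v^k\partial_k\log|\sigma(\xi,\xi)|+\frac{\xi_i\varPi^i_{kl}v^k\sigma^{lj}\xi_j}{\sigma(\xi,\xi)}\right)
\end{equation}
on the part of the chart where \(\sigma(\xi,\xi)\neq0\). If \(g\in W^{1,p}\), one can also form the tensors of Matveev and Trautman,
\[
T^i_{jk}=\varPi^i_{jk}(\digamma(g)-\varGamma),\qquad
T^i=\frac{n+1}{(n+2)(n-1)}\,g^{jk}T^i_{jk},\qquad T_i=g_{ij}T^j .
\]
Their two conditions are
\begin{gather}
T^i_{jk}-g_{jk}T^i+\frac1{n+1}\bigl(\delta^i_jT_k+\delta^i_kT_j\bigr)=0,\label{e:A}\\
\partial_jT_i-\partial_iT_j=0.\label{e:B}
\end{gather}

\begin{theorem}\label{t:crit}
Let \(\Cs=[g]\) be a continuous conformal structure of any signature, and \(\Ps\) a locally integrable projective structure.

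\textup{(a)} The two structures are compatible if, and only if, there is a continuous function \(\varphi\) on \(M\) such that, in every chart,
\begin{equation}\label{e:crit}
\varTheta(v,\xi)=v^k\partial_k\varphi\quad\mbox{whenever \(\xi(v)=0\)}.
\end{equation}
The compatible metrics in \(\Cs\) are then the positive constant multiples of \(e^{2\varphi}g\).

\textup{(b)} Let \(\Ps\) be of class \(L^p\), \(n<p<\infty\). The structures are locally compatible if, and only if, \(\Cs\) contains a metric of class \(W^{1,p}\) for which \eqref{e:A} holds almost everywhere and \eqref{e:B} holds in the sense of distributions. The two conditions then hold for every metric of class \(W^{1,p}\) in \(\Cs\), and compatibility is global exactly when the class of \(T_i\rd x^i\) in \(H^1(M,\mathbb R)\) vanishes.
\end{theorem}

\begin{proof}
(a) By the chain rule, \(\varTheta(v,\xi)=0\) is equivalent to \eqref{e:vxi} on the set where \(\xi\) is not null. By the third remark and Lemma~\ref{l:equiv}, \(g\) itself is compatible with \(\Ps\) exactly when \(\varTheta=0\). Replacing \(g\) by \(e^{2\varphi}g\) multiplies \(\sigma\) by \(e^{-2\varphi/(n+1)}\) and subtracts \(v^k\partial_k\varphi\) from \(\varTheta(v,\xi)\). This gives \eqref{e:crit}. In coordinates orthonormal at a point, the pairs \(v=\partial_k\), \(\xi=\rd x^l\) with \(l\neq k\) can be used near that point, so \eqref{e:crit} determines \(\rd\varphi\).

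(b) If the structures are locally compatible, the local compatible metrics are of class \(W^{1,p}\) by Lemma~\ref{l:reg}. So is the metric in \(\Cs\) that has a prescribed smooth volume density.

Now let \(g\in\Cs\) be any metric of class \(W^{1,p}\). By the two lemmas, \(e^{2\varphi}g\) is compatible with \(\Ps\) exactly when \(\varphi\in W^{1,p}\) and \(\digamma(e^{2\varphi}g)\in\Ps\). From here the computation of \cite{MT} applies almost everywhere. The last condition reads
\[
T^i_{jk}-g_{jk}g^{il}\partial_l\varphi+\frac1{n+1}\bigl(\delta^i_j\partial_k\varphi+\delta^i_k\partial_j\varphi\bigr)=0,
\]
and contraction with \(g^{jk}\) shows that it is equivalent to \eqref{e:A} together with \(\partial_i\varphi=T_i\). A closed form of class \(L^p\) has local potentials in \(W^{1,p}\), which are continuous because \(p>n\). It has a global potential exactly when its cohomology class vanishes.
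\end{proof}

\section{Shortest and longest curves}

In this section and the next, \(g\) is Riemannian or Lorentzian. Around a point \(o\), choose coordinates in which \(g(o)=\eta\), where \(\eta\) is the unit matrix \(I\) or \(\mathrm{diag}(1,-1,\dots,-1)\). Choose a ball about \(o\) in which \(|g-\eta|<1/100\); bars denote Euclidean and operator norms. Curves are Lipschitz and have length \(\int F\). In the Lorentzian case they are also required to be causal, with \(t=x^1\) increasing.

A \emph{segment} is a curve with ends \(y,x\) near \(o\) that is the shortest, or in the Lorentzian case the longest, among the curves from \(y\) to \(x\) in the ball. Its Euclidean length is at most \(2|x-y|\), so the size of the ball is immaterial. Nearby points that are joined by a curve are joined by a segment; see \cite{Saemann,SS}. A curve is \emph{extremal} if it is locally a segment.

In the Lorentzian case let \(K_s\) be the cone of vectors with \(v^1>0\) and \(|(v^2,\dots,v^n)|\leqslant sv^1\). The vectors of \(K_{7/8}\) are timelike throughout the ball. In the Riemannian case put \(K_s=\mathbb R^n\setminus\{0\}\).

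The triangle inequality for a constant metric gives the following \emph{comparison with the chord}. Suppose \(|g-g(x)|\leqslant\varepsilon\) along an arc, with \(\varepsilon\) small. In the Lorentzian case the length of the arc is at most the length of its chord in the metric \(g(x)+\varepsilon I\). In the Riemannian case it is at least the length of the chord in \(g(x)-\varepsilon I\).

On a Lorentzian segment from \(y\) to \(x\), let \(x_m\) be the point with \(t(x)-t(x_m)=2^{-m}(t(x)-t(y))\). Call the segment \emph{tame} if \(x-x_m\in K_{3/4}\) for all \(m\geqslant0\). Every Riemannian segment is called tame, its points \(x_m\) being defined with arclength in place of \(t\). A \emph{final direction} of a segment is a limit point of the vectors \((x-x_m)/|x-x_m|\).

\begin{lemma}\label{l:gauss}
Fix \(y\) near \(o\), and let \(W\) be an open set of points \(x\neq y\) near \(o\), each of which is the end of a tame segment from \(y\). The length \(u_y(x)\) of this segment is locally Lipschitz in \(W\). Where it is differentiable,
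\begin{equation}\label{e:gauss}
\partial_iu_y(x)=F_i(x,e)
\end{equation}
for every final direction \(e\) of the segment.
\end{lemma}

\begin{proof}
Consider the Lorentzian case and write \(u=u_y\). For close points \(x,x'\in W\), choose \(m\) so that \(20|x-x'|\leqslant t(x)-t(x_m)\leqslant40|x-x'|\). Then \(x'-x_m\in K_{7/8}\). Following the segment up to \(x_m\), and then the straight line to \(x'\), one gets \(u(x')\geqslant u(x)-C|x-x'|\). The points can be exchanged, so \(u\) is locally Lipschitz.

Let \(u\) be differentiable at \(x\). Prolonging the segment by a straight line shows that \(\rd u(v)\geqslant F(x,v)\) for \(v\in K_{7/8}\). For large \(m\), the difference \(u(x)-u(x_m)\) is the length of the arc from \(x_m\) to \(x\), so comparison with the chord gives \(\rd u(e)\leqslant F(x,e)\). Thus \(\rd u-F(x,\cdot)\) attains its minimum over \(K_{7/8}\) at the interior point \(e\), and \eqref{e:gauss} follows. In the Riemannian case \(u\) is Lipschitz by the triangle inequality, and the second argument applies with the inequalities reversed.
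\end{proof}

If \(\Ps\) is continuous, its \emph{paths} are the unparametrised geodesics of \(\varPi\). In terms of Euclidean arclength they are the \(C^2\) solutions of
\begin{equation}\label{e:path}
\ddot x=-\varPi(\dot x,\dot x)^\perp,
\end{equation}
where \(\perp\) denotes the component orthogonal to \(\dot x\) in the Euclidean sense. A path need not be determined by its initial direction.

\begin{theorem}\label{t:curves}
Let \(g\) be a continuous Riemannian or Lorentzian metric, and \(\Ps\) a continuous projective structure. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] The metric \(g\) is compatible with \(\Ps\).
\item[(b)] Every extremal curve of \(g\) is a path of \(\Ps\).
\item[(c)] Near each point \(o\), any two points \(y,x\) with \(x-y\in K_{1/2}\) are joined by at least one segment that is a path of \(\Ps\).
\end{enumerate}
\end{theorem}

\begin{proof}
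(a)\(\Rightarrow\)(b). We adapt arguments known for \(C^1\) metrics \cite{Graf,SchSt}, using the approximation by wider cones of \cite{CG}. Let \(\sigma_m\) be the mollifications from Lemma~\ref{l:equiv}, and subtract \(\varepsilon_mI\) from them, with constants \(\varepsilon_m\to0\) chosen so that \(\sigma_m\leqslant\sigma\). This does not change \(\partial\sigma_m\). Since \((\partial\sigma)^\circ\) is now continuous, \eqref{e:R} shows that \(\varPi(\digamma(g_m))\to\varPi\) uniformly. In the Lorentzian case the cones of causal covectors of \(g_m\) lie in those of \(g\). By duality, every \(g\)-causal curve is \(g_m\)-causal.

Let two distinct nearby points be joined by a curve. They are joined by a segment \(\gamma_m\) of the smooth metric \(g_m\), which is a geodesic. By \eqref{e:path} and the bound on Euclidean length, a subsequence converges in \(C^2\) to a path of \(\Ps\), causal in the Lorentzian case. The \(g_m\)-lengths of the \(\gamma_m\) tend to the length of this path, and the \(g_m\)-lengths of any fixed competitor tend to its \(g\)-length. Hence the path is a segment of \(g\).

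Now let \(\gamma\) be any short segment. Subdivide it, and replace each piece by a segment with the same ends that is a path. The new curve \(\tilde\gamma\) has the same length, so it is a segment. Suppose it has a corner at a point \(z\), with unit tangents \(v_-\neq v_+\). The arc of Euclidean length \(2s\) centred at \(z\), and its chord, have the lengths
\[
s\bigl(F(z,v_-)+F(z,v_+)\bigr)+o(s)\quad\mbox{and}\quad sF(z,v_-+v_+)+o(s).
\]
In the Lorentzian case \(v_-+v_+\) is timelike, so the chord is a competitor. The strict triangle inequality, or its reverse, gives a contradiction. Thus \(\tilde\gamma\) has no corners and is a path. As the subdivision is refined, \(\tilde\gamma\) converges to \(\gamma\), and the same compactness shows that \(\gamma\) is a path.

(b)\(\Rightarrow\)(c) follows from the existence of segments.

(c)\(\Rightarrow\)(a). The segments in (c) have uniformly bounded Euclidean curvature, so the short ones are tame. Let such a segment have Euclidean length \(\ell\) and final tangent \(e\), and put \(w=x-y\). By \eqref{e:path} and the uniform continuity of \(\varPi\),
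\[
w=\ell e+\tfrac12\ell^2\,\varPi_x(e,e)^\perp+o(\ell^2),
\]
uniformly in \(x\) and \(y\). The function \(F_i\) is homogeneous of degree \(0\), and \(F_{ij}v^j=0\). Hence Lemma~\ref{l:gauss} gives, for every \(y\) and almost every \(x\) with \(w\in K_{1/2}\),
\begin{equation}\label{e:exp}
\partial_iu_y(x)=F_i(x,w)-\tfrac12B_i(x,w)+o(|w|),\qquad B_i(x,v)=F_{ij}\varPi^j_{kl}v^kv^l .
\end{equation}
Here \(B_i\) is homogeneous of degree \(1\) in \(v\), and \(B_iv^i=0\).

We average over \(y\) the statement that \(\rd u_y\) is closed. Let \(\zeta(x)\) be a test function supported near \(o\), and let \(b^{ij}(v)=-b^{ji}(v)\) be test functions supported in the interior of \(K_{1/2}\). For small \(r>0\), antisymmetry gives
\[
\int\partial_iu_y(x)\,\partial_j\Bigl[\zeta(x)\,b^{ij}\Bigl(\frac{x-y}r\Bigr)\Bigr]\rd x=0.
\]
With \(v=(x-y)/r\), formula \eqref{e:exp} turns this into
\[
\int\Bigl(F_i(x,v)-\frac r2B_i(x,v)\Bigr)\Bigl(b^{ij}\partial_j\zeta+\frac\zeta r\,\frac{\partial b^{ij}}{\partial v^j}\Bigr)\rd x=o(r^n),
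\]
uniformly in \(y\). Integrate over \(y\), take \(v\) as the variable in place of \(y\), and divide by \(r^n\). The term with \(1/r\) vanishes after integration by parts in \(v\), because \(F_{ij}b^{ij}=0\). In the limit \(r\to0\),
\[
\iint\Bigl(F_i\,b^{ij}\partial_j\zeta-\frac12\,\zeta B_i\frac{\partial b^{ij}}{\partial v^j}\Bigr)\rd x\,\rd v=0.
\]
As \(\zeta\) and \(b\) are arbitrary, this is the distributional identity
\[
\partial_jF_i-\partial_iF_j=\frac12\Bigl(\frac{\partial B_i}{\partial v^j}-\frac{\partial B_j}{\partial v^i}\Bigr).
\]
Contract it with \(v^j\). Since \(v^j\partial B_i/\partial v^j=B_i\) and \(v^j\partial B_j/\partial v^i=-B_i\), the result is \eqref{e:EL} for \(v\) in the interior of \(K_{1/2}\). This is condition (ii) of Lemma~\ref{l:equiv}.
\end{proof}

\section{Uniqueness without a connection}

The segments of a general continuous metric are not the paths of any connection, and they need not have a tangent at every point. Uniqueness therefore requires a different argument. We first need a supply of tame Lorentzian segments. The method of the next lemma is that of \cite{CH,LY,LLS}.

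\begin{lemma}\label{l:tame}
Let \(g\) be Lorentzian and of class \(C^{0,\alpha}\), \(\alpha>0\). Every sufficiently short segment from \(y\) to \(x\) with \(x-y\in K_{1/2}\) is tame. Its final directions differ from the direction of \(x-y\) by at most \(C|x-y|^{\alpha/2}\).
\end{lemma}

\begin{proof}
Put \(\tau_m=t(x)-t(x_m)\), \(v_m=(x-x_m)/\tau_m\) and \(d=v_{m+1}-v_m\), so that \(d^1=0\). Suppose \(v_m\in K_{3/4}\). On the arc from \(x_m\) to \(x\), and on its chord, one has \(|g-g(x)|\leqslant\varepsilon=C\tau_m^\alpha\). Let \(g^+=g(x)+\varepsilon I\). The two halves of the arc have the chords \(\frac12\tau_m(v_m\pm d)\). By comparison with these chords and the concavity of the square root, the length of the arc is at most
\[
\tau_m\bigl(g^+(v_m,v_m)+g^+(d,d)\bigr)^{1/2}.
\]
The arc is at least as long as its own chord, whose length is at least \(\tau_m(g^+(v_m,v_m)-4\varepsilon)^{1/2}\). Since \(g^+(d,d)\leqslant-|d|^2/2\), it follows that \(|v_{m+1}-v_m|^2\leqslant8C\tau_m^\alpha\). The square roots of these bounds have the sum \(O(\tau_0^{\alpha/2})\), and the lemma follows by induction on \(m\).
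\end{proof}

For a cube \(Q\subset\mathbb R^n\), let \(f_Q\) be the mean of \(f\) over \(Q\), and put \(\|f\|_{q,Q}=((|f|^q)_Q)^{1/q}\). We shall use two classical inequalities, with constants depending only on \(n\). The inequality of Ne\v{c}as \cite{Necas} states that, for \(f\) and \(E\) in \(L^2(Q)\),
\begin{equation}\label{e:Necas}
\partial_jf=\partial_kE^k_j\quad\Longrightarrow\quad\|f-f_Q\|_{2,Q}\leqslant C\|E\|_{2,Q}.
\end{equation}
The inequality of John and Nirenberg \cite{JN} gives
\begin{equation}\label{e:JN}
\|f-f_Q\|_{4,Q}\leqslant C\sup_{Q'\subset Q}\|f-f_{Q'}\|_{2,Q'},
\end{equation}
where the supremum is over parallel subcubes.

\begin{theorem}\label{t:weyl}
Let \(g\) and \(g'\) be continuous metrics in the same conformal class. Assume that they are Riemannian, or that they are Lorentzian and one of them is H\"older continuous. Suppose that, near each point \(o\), any two points \(y,x\) with \(x-y\in K_{1/2}\) are joined by a curve that is a segment of both metrics. Then \(g'\) is a constant multiple of \(g\).
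\end{theorem}

\begin{proof}
Write \(g'=\rho^2g\) with \(\rho>0\). It is enough to show that \(\rho\) is constant near \(o\), and we may assume \(\rho(o)=1\). Fix independent Euclidean unit vectors \(w_1,w_2\) in the interior of \(K_{1/2}\). The constant forms \(\lambda_a=F_i(o,w_a)\rd x^i\), \(a=1,2\), are independent.

Let \(N\) be large, and let \(Q_0\) be a small cube centred at \(o\). For a parallel cube \(Q\subset Q_0\) with centre \(z\) and side \(r\), put \(y_a=z-Nrw_a\). Let \(u_a(x)\) and \(u'_a(x)\) be the lengths, in \(g\) and \(g'\), of a common segment from \(y_a\) to \(x\in Q\). These segments are tame, by Lemma~\ref{l:tame} in the Lorentzian case. Lemma~\ref{l:gauss} applies to both metrics with the same final direction, so
\begin{equation}\label{e:du}
\rd u'_a=\rho\,\rd u_a\quad\mbox{almost everywhere in \(Q\)}.
\end{equation}

Given \(\varepsilon>0\), we claim that one can choose first \(N\), and then \(Q_0\), so that
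\begin{equation}\label{e:close}
\|\rd u_a-\lambda_a\|_{4,Q}\leqslant\varepsilon\quad\mbox{for all \(Q\subset Q_0\)}.
\end{equation}
In the Lorentzian case, Lemmas~\ref{l:gauss} and~\ref{l:tame} give this bound even pointwise. In the Riemannian case, let \(|g-I|\leqslant\delta\) on a ball containing all the segments considered, and put \(\kappa=\delta N+1/N\). On \(Q\) one has \(|\rd u_a|\leqslant1+\delta\) and
\[
u_a(x)=(1+O(\delta))\,|x-y_a|=\lambda_a(x-y_a)+O(\kappa r).
\]
By the divergence theorem, the mean of \(\rd u_a(w_a)\) over \(Q\) is \(1+O(\kappa)\). So the mean of
\[
|\rd u_a-\lambda_a|^2=|\rd u_a|^2-2\,\rd u_a(w_a)+1
\]
is \(O(\kappa)\). This function is bounded, so the mean of its square is \(O(\kappa)\) too. This proves \eqref{e:close}.

By \eqref{e:du}, the form \((\rho-\rho_Q)\rd u_a\) is closed. Hence, in the sense of distributions,
\[
\rd\rho\wedge\lambda_a=\rd\bigl[(\rho-\rho_Q)(\lambda_a-\rd u_a)\bigr],\qquad a=1,2.
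\]
The constant linear map \(\theta\mapsto(\theta\wedge\lambda_1,\theta\wedge\lambda_2)\) is injective on covectors. Therefore \(\partial_j\rho=\partial_kE^k_j\) in \(Q\), where \(|E|\leqslant C|\rho-\rho_Q|\sum_a|\rd u_a-\lambda_a|\).

Let \(S\) be the supremum of \(\|\rho-\rho_Q\|_{2,Q}\) over \(Q\subset Q_0\). It is finite because \(\rho\) is bounded. From \eqref{e:Necas}, H\"older's inequality, \eqref{e:close} and \eqref{e:JN},
\[
\|\rho-\rho_Q\|_{2,Q}\leqslant C\varepsilon\,\|\rho-\rho_Q\|_{4,Q}\leqslant C'\varepsilon S,
\]
where \(C'\) depends only on \(n\), \(w_1\) and \(w_2\). Thus \(S\leqslant C'\varepsilon S\). For \(\varepsilon<1/C'\) this forces \(S=0\), so \(\rho\) is constant on \(Q_0\).
\end{proof}

\section{Two applications and two examples}

\emph{Smooth free fall forces a smooth metric.} By Theorem~\ref{t:curves} and Lemma~\ref{l:reg}, a continuous Riemannian or Lorentzian metric whose extremal curves are paths of a smooth projective structure is itself smooth. In particular, the smoothness of its light cones need not be postulated. For straight paths and a definite metric, this and the classical theorem of Beltrami recover the result of \cite{Pogorelov}.

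\emph{Compatibility survives uniform limits}, in every signature. Let \([g_m]\) and \(\Ps_m\) be compatible. Suppose that the \(g_m\) converge locally uniformly to a metric \(g\), and that the Thomas symbols of \(\Ps_m\) are locally uniformly bounded and converge weakly to that of \(\Ps\). Then \([g]\) and \(\Ps\) are compatible. Indeed, let \(\varphi_m\) be given by Theorem~\ref{t:crit}, normalised to vanish at one point. By \eqref{e:Theta} and \eqref{e:crit}, the functions \(\varphi_m-\frac{n+1}2\log|\sigma_m(\xi,\xi)|\) are uniformly Lipschitz in the direction \(v\). Near each point this applies to \(n\) independent directions, so the \(\varphi_m\) are locally equicontinuous. A subsequence converges, and \eqref{e:crit} passes to the limit.

\emph{A continuous projective structure can be compatible with a conformal structure that is not Lipschitz.} Near \(0\in\mathbb R^n\), let \(f=\log\log(1/|x|)\), let \(\eta\) be diagonal with entries \(\pm1\), and put
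\[
\sigma^{ij}=\eta^{ij}+f\,(x^i\delta^j_1+x^j\delta^i_1).
\]
The terms of \(\partial_k\sigma^{ij}\) that contain \(f\) undifferentiated are pure trace. The remaining ones are \(O(1/\log(1/|x|))\). By \eqref{e:R}, the corresponding metric has a continuous Thomas symbol. However, the conformally invariant ratio \(\sigma^{12}/\sigma^{22}\) equals \(\pm f\) times the second coordinate, and this is not Lipschitz. Thus Lemma~\ref{l:reg} fails for \(p=\infty\), and Theorem~\ref{t:curves} cannot be reduced to the theory of \(C^1\) or Lipschitz metrics.

\emph{The restriction \(p>n\) in Theorem~\ref{t:crit}\,\textup{(b)} is needed.} With the same \(f\), take \(\Cs=[\eta]\) and
\[
\varGamma^i_{jk}=\delta^i_j\partial_kf+\delta^i_k\partial_jf-\eta_{jk}\eta^{il}\partial_lf .
\]
This connection is of class \(L^n\). One finds \(T_i=\partial_if\), and both \eqref{e:A} and \eqref{e:B} hold. But on a punctured ball the compatible metrics are the multiples of \(e^{2f}\eta\), and none of them extends continuously to the origin.

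\section{Concluding remarks}

Theorem~\ref{t:crit} decides compatibility whenever free fall is described by a locally integrable connection. For smooth structures, part (b) and Lemma~\ref{l:reg} give back the theorem of \cite{MT}.

Condition (b) of Theorem~\ref{t:curves} is an inclusion of one family of curves in another, and it cannot be replaced by equality. Even for \(C^1\) metrics there are solutions of the geodesic equation that are not extremal; see \cite{SS} for the examples of Hartman and Wintner.

One would like to have Theorem~\ref{t:weyl} for two Lorentzian metrics that are both merely continuous. This is not proved here. If their segments are paths of a continuous projective structure, it follows from Theorems~\ref{t:crit} and~\ref{t:curves}. In general, the proof of Theorem~\ref{t:weyl} needs Lemma~\ref{l:tame} to keep the segments away from the light cone at small scales. Without that control, the differentials in \eqref{e:du} might have singular parts, about which the argument gives no information.

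\end{document}
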